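\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sHom}{\mathcal{H}om}

\begin{document}
\title[Cramer's rule and the Brauer map]
{Cramer's rule and the Brauer map on contractions of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of Mathur's theorem that $\Br(X)=\Br'(X)$
for every contraction $X$ of curves in a quasi-projective scheme, and hence
for every separated surface over a field. The required twisted vector bundle
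is the kernel of a single map $V^{\oplus (r+1)} \to V \otimes \det V$.
Cramer's rule exhibits a basis of this kernel along the contracted curves, so
no divisors or elementary transformations are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An Azumaya algebra on a quasi-compact scheme or algebraic space $X$ has a
class in $\Br'(X)=\HH^2(X,\Gm)_{\mathrm{tors}}$, and these classes form a
subgroup $\Br(X)$. Grothendieck \cite{Grothendieck} asked whether the two
groups are equal. Gabber proved that they are when $X$ carries an ample line
bundle (see \cite{deJong} and \cite[Theorem 4.2.1]{CTS}), whereas Edidin,
Hassett, Kresch and Vistoli \cite{EHKV} found a non-separated surface on which
they differ. For separated spaces the question is open; see \cite{GHM} for a
recent account.

One way to go beyond Gabber's theorem is to apply it on a quasi-projective
modification of $X$ and then adjust the algebra until it descends. Schr\"oer
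\cite{Schroer} used modification and descent to treat separated, geometrically
normal surfaces. Mathur removed the restrictions on both the singularities and
the dimension:

\begin{Theorem}[{\cite[Theorem 3]{Mathur}}] \label{main}
Let $k$ be a field, $X$ a separated algebraic space of finite type over $k$,
and $f\colon Y \to X$ a proper morphism. Assume that
\begin{enumerate}
\item $Y$ is a quasi-projective $k$-scheme,
\item $f$ is an isomorphism over the complement of a finite closed subset
$Z \subset X$, and
\item $\dim f^{-1}(Z) \leq 1$.
\end{enumerate}
Then $\Br(X)=\Br'(X)$.
\end{Theorem}

\begin{corollary}[{\cite[Corollary 4]{Mathur}}] \label{surfaces}
Every separated two-dimensional algebraic space $X$ of finite type over a
field satisfies $\Br(X)=\Br'(X)$.
\end{corollary}

Our purpose is to give a simpler proof of Theorem \ref{main}. The problem is
to turn a twisted vector bundle $V$ on $Y$ into one which is trivial along a
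thickening $C$ of $f^{-1}(Z)$. The only earlier proof we know,
\cite[\S 5]{Mathur}, proceeds as follows. Kleiman's transversality theorem on
a Grassmannian gives an elementary transformation of $V|_C$ along a divisor of
$C$. Flatification and an avoidance theorem extend that divisor to $Y$, and a
Bertini argument extends a sum of copies of the transformation. Associated
points must be controlled along the way. The result is pushed down to the
Stein factorization of $f$ by a theorem of Perling and Schr\"oer \cite{PS},
which rests on Grothendieck's existence theorem, and a gluing argument then
leads from there to $X$.

We replace this construction by one observation. A globally generated vector
bundle $G$ of rank $r$ on a proper curve over an algebraically closed field
fits into an explicit exact sequence
\begin{equation} \label{key}
0 \to \OO^{\oplus r^2} \to G^{\oplus (r+1)} \to G \otimes \det G \to 0.
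\end{equation}
The last two terms are built from $G$ alone, so they have counterparts
$V^{\oplus(r+1)}$ and $V \otimes \det V$ on $Y$. Tensoring $V$ with an ample
line bundle makes the sheaf of maps between them as positive as we like. The
surjection in \eqref{key} therefore extends to $Y$, and its kernel is the
bundle we want. Moreover, $\HH^1$ is right exact on a family of curves. This
lets Nakayama's lemma take the place of \cite{PS}, after which we can glue
directly on $X$.

Besides textbook material, the proof uses only Gabber's theorem on $Y$, which
is also the starting point in \cite{Mathur}. That paper contains a second,
independent theorem, on flat pushouts of affine schemes. Its proof is already
short, and we do not discuss it.

\medskip
\noindent\textbf{Credits.} The plan of making a bundle trivial along a
thickened exceptional curve comes from \cite{Schroer} and \cite{Mathur}. From
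\cite{Mathur} we also take the reduction to an algebraically closed field, the
choice of a rank for which $\det V$ is untwisted, the use of gluing near $Z$,
and the deduction of Corollary \ref{surfaces}. Kernels of general maps between
twisted sheaves are the tool of \cite{deJong}. Lemma \ref{general} is a
classical dimension count going back to Serre (see \cite[Theorem 2]{Atiyah});
it is used to extend surjections in \cite[\S 5.2]{Mathur} and
\cite{MathurExt}. Lemma \ref{thick} is a variant, for one-dimensional fibers,
of \cite[Theorem 1.1]{PS}. The sequence \eqref{key} is assembled from two
classical ones: the Euler sequence, and the Serre--Atiyah sequence
$0 \to \OO^{\oplus(r-1)} \to G \to \det G \to 0$. We have not found this
combination in the literature.

\section{The Brauer Map and Twisted Bundles}

This section fixes standard terminology; see \cite[\S 3.1]{Lieblich}. Let $X$
be a quasi-compact algebraic space and let $\alpha \in \Br'(X)$ be killed by
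$n \geq 1$. The Kummer sequence in the fppf topology provides a $\mu_n$-gerbe
$\sX \to X$ whose class maps to $\alpha$. We fix one.

\begin{definition}
Let $T$ be an algebraic space over $X$. A vector bundle on $\sX \times_X T$
has \emph{weight} $i \in \mathbf{Z}/n$ if the inertia group $\mu_n$ acts on it
by the character $\zeta \mapsto \zeta^i$. A \emph{twisted bundle on $T$} is a
vector bundle of weight $1$ and constant rank.
\end{definition}

Weights add under tensor products, and bundles of weight $0$ are the same as
vector bundles on $T$. In particular, if $A$ and $B$ are twisted bundles, then
$\sHom(A,B)$ is a vector bundle on $T$. If $n$ divides the rank of $A$, then
$\det A$ is a line bundle on $T$.

\begin{proposition} \label{criterion}
The class $\alpha|_T$ is represented by an Azumaya algebra of degree
$d \geq 1$ if and only if $T$ carries a twisted bundle of rank $d$.
\end{proposition}

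\begin{proof}
The class of an Azumaya algebra $\mathcal{A}$ is that of the $\Gm$-gerbe of
pairs $(E,\ \mathcal{E}nd(E) \cong \mathcal{A})$, with $E$ a vector bundle. It
equals $\alpha|_T$ exactly when $\sX \times_X T$ maps to this gerbe compatibly
with $\mu_n \subset \Gm$ (see \cite[IV.3.1 and V.4]{Giraud}). Such a map pulls
the universal $E$ back to a twisted bundle. Conversely, a twisted bundle $V$
defines such a map for $\mathcal{A}=\mathcal{E}nd(V)$.
\end{proof}

Since $\alpha$ vanishes \'etale locally, the case $d=1$ shows that twisted
line bundles exist \'etale locally on $X$. Gabber's theorem
\cite[Theorem 4.2.1]{CTS} says that $\Br(T)=\Br'(T)$ when $T$ is a
quasi-projective scheme over a field. Any such $T$ over $X$ thus carries a
twisted bundle of positive rank.

\section{Contractions of Curves have enough Azumaya Algebras}

In Lemmas \ref{general} and \ref{cramer} the field $k$ is algebraically
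closed.

\subsection{A general map has maximal rank}

\begin{lemma} \label{general}
Let $S$ be a $k$-scheme of finite type. Let $A$ and $B$ be two vector bundles,
or two twisted bundles, on $S$, of positive ranks $a$ and $b$ with
$\dim S \leq |a-b|$. Let $w_0,\dots,w_N\colon A \to B$ be maps such that
$w_1,\dots,w_N$ generate $\sHom(A,B)$. Then, for all $t$ in a dense open
subset of $k^N$, the map $w_0+\sum_{j=1}^N t_jw_j$ has rank $\min(a,b)$ at
every point of $S$.
\end{lemma}

\begin{proof}
Let $\Sigma \subset \mathbf{A}^N \times S$ be the closed set where the rank is
smaller. Evaluation at a closed point of $S$ is a surjective affine-linear map
from $\mathbf{A}^N$ to the space of $b \times a$ matrices, in which the
matrices of non-maximal rank have codimension $|a-b|+1$. Hence
\[\dim \Sigma \leq N-(|a-b|+1)+\dim S<N,\]
and the image of $\Sigma$ in $\mathbf{A}^N$ is not dense.
\end{proof}

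\subsection{Cramer's rule produces a trivial kernel}

The curve in the next lemma may be reducible or non-reduced, and it may have
embedded points.

\begin{lemma} \label{cramer}
Let $C$ be a proper $k$-scheme of dimension $\leq 1$ and let $G$ be a globally
generated vector bundle of rank $r \geq 2$ on $C$. Then there is an exact
sequence
\[0 \to \OO_C^{\oplus r^2} \to G^{\oplus (r+1)} \to G \otimes \det G \to 0.\]
\end{lemma}

\begin{proof}
Choose general sections $s_0,\dots,s_r \in \HH^0(C,G)$ and set $s_{r+1}=s_0$.
By Lemma \ref{general}, applied to maps $\OO_C^{\oplus (r+1)} \to G$ and
$\OO_C^{\oplus (r-1)} \to G$, the sections $s_0,\dots,s_r$ generate $G$, and
any $r-1$ of them are linearly independent at every point. Put $L=\det G$ and
\[\delta_i=(-1)^i\, s_0 \wedge \dots \wedge \widehat{s_i} \wedge \dots
\wedge s_r \in \HH^0(C,L), \qquad 0 \leq i \leq r.\]
Cramer's rule says that $\sum_{i=0}^r s_i \otimes \delta_i=0$, so we have a
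complex
\begin{equation} \label{euler}
0 \to \OO_C \xrightarrow{(\delta_0,\dots,\delta_r)} L^{\oplus (r+1)}
\xrightarrow{(s_0,\dots,s_r)} G \otimes L \to 0.
\end{equation}
It is exact. Indeed, near any point there is an $i$ such that omitting $s_i$
from $s_0,\dots,s_r$ leaves a basis of $G$. There the kernel of
$(s_0,\dots,s_r)$ projects isomorphically onto the $i$th copy of $L$, and
$\delta_i$ generates $L$.

Define $q_i\colon G \to L$ by letting $q_i(v)$ be the result of substituting
$v$ for the factor $s_{i+1}$ in $\delta_i$. The other $r-1$ factors are
everywhere independent, so $q_i$ is surjective and those factors form a basis
of its kernel. By construction $q_i(s_{i+1})=\delta_i$.

Let $P$ be the kernel of the composite surjection
\[G^{\oplus (r+1)} \xrightarrow{q_0 \oplus \dots \oplus q_r}
L^{\oplus (r+1)} \xrightarrow{(s_0,\dots,s_r)} G \otimes L.\]
By \eqref{euler} it is an extension
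\[0 \to \OO_C^{\oplus (r-1)(r+1)} \to P \to \OO_C \to 0.\]
The section $(s_1,\dots,s_r,s_0)$ of $G^{\oplus(r+1)}$ maps to
$(\delta_0,\dots,\delta_r)$, so it lies in $P$ and splits this extension.
Therefore $P \cong \OO_C^{\oplus r^2}$.
\end{proof}

\begin{remark}
For $r=2$ the surjection sends $(v_0,v_1,v_2)$ to
\[s_0 \otimes (v_0 \wedge s_2)+s_1 \otimes (v_1 \wedge s_0)
+s_2 \otimes (v_2 \wedge s_1).\]
Its kernel has the basis $(s_2,0,0)$, $(0,s_0,0)$, $(0,0,s_1)$,
$(s_1,s_2,s_0)$.
\end{remark}

\subsection{Triviality is detected on a thickened fiber}

\begin{lemma} \label{thick}
Let $I$ be an ideal in a noetherian ring $R$, and let $T \to \Spec R$ be a
proper morphism of schemes with fibers of dimension $\leq 1$. Suppose that
$I^c\,\HH^1(T,\OO_T)=0$. If $F$ is a vector bundle on $T$ with
$F/I^{c+1}F \cong (\OO_T/I^{c+1}\OO_T)^{\oplus d}$, then $F$ is trivial over
the preimage of an open neighborhood of $\Spec R/I$.
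\end{lemma}

\begin{proof}
By the bound on the fibers, $\HH^2$ vanishes on coherent $\OO_T$-modules
\cite[Tag 02V7]{stacks}, so $\HH^1$ is right exact. If $M$ is coherent and
$\mathfrak{a} \subset R$ is an ideal with $e$ generators, we may apply $\HH^1$
to the surjection $M^{\oplus e} \to \mathfrak{a}M$ and find that
\begin{enumerate}
\item[(a)] $\HH^1(\mathfrak{a}M)$ is a quotient of $\HH^1(M)^{\oplus e}$;
\item[(b)] the image of $\HH^1(\mathfrak{a}M) \to \HH^1(M)$ is
$\mathfrak{a}\HH^1(M)$, and hence
$\HH^1(M/\mathfrak{a}M)=\HH^1(M)/\mathfrak{a}\HH^1(M)$.
\end{enumerate}
By (b) and the hypotheses,
\[\HH^1(F)/I^{c+1}\HH^1(F) \cong \HH^1(\OO_T/I^{c+1}\OO_T)^{\oplus d}
\cong \HH^1(\OO_T)^{\oplus d}\]
is killed by $I^c$. Thus $I^c\,\HH^1(F)=I^{c+1}\HH^1(F)$. These modules are
finitely generated, so by Nakayama's lemma we may invert an element of $1+I$
and assume that $I^c\,\HH^1(F)=0$. Then $I^c\,\HH^1(IF)=0$ by (a). Applying
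(b) to $M=IF$ and $\mathfrak{a}=I^c$, we see that
\[\HH^1(I^{c+1}F) \to \HH^1(IF)\]
is zero.

This map sends the obstruction to lifting a section of $F/I^{c+1}F$ to $F$ to
the obstruction to lifting its reduction modulo $I$. Hence the given basis,
reduced modulo $I$, lifts to a map $\OO_T^{\oplus d} \to F$. The locus where
this is not an isomorphism is closed in $T$. Its image in $\Spec R$ is closed
and misses $\Spec R/I$, and we take the complement of that image.
\end{proof}

\subsection{A Twisted Kernel}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Fix $\alpha$, $n$ and $\sX$ as in Section 2. By Proposition \ref{criterion} we
must find a twisted bundle of positive rank on $X$. A twisted bundle on
$X_{\bar{k}}$ is defined over a finite extension $k'/k$, and its pushforward
along the finite locally free map $X_{k'} \to X$ is again a twisted bundle. So
we may assume that $k$ is algebraically closed. Give $Z$ its reduced structure
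and put $U=X \setminus Z$.

\medskip
\noindent\emph{Step 1: the curve.}
For each $z \in Z$ choose an affine \'etale neighborhood carrying a twisted
line bundle. Shrink it so that the chosen point over $z$ is its only point
over $Z$, and so that the $n$th power of the twisted line bundle is trivial.
The disjoint union is an \'etale map $X'=\Spec R \to X$ which is an
isomorphism over $Z$, together with a twisted line bundle $\chi$ on $X'$ such
that $\chi^{\otimes n} \cong \OO_{X'}$.

Let $I \subset R$ be the ideal of the preimage of $Z$ and put
$Y'=Y \times_X X'$. The finitely generated $R$-module $\HH^1(Y',\OO_{Y'})$ is
supported on $\Spec R/I$, so it is killed by some $I^c$. Let $C \subset Y'$ be
the closed subscheme defined by $I^{c+1}$. It is proper over $k$ and has
dimension $\leq 1$. Being \'etale, $X' \to X$ is an isomorphism over every
infinitesimal neighborhood of $Z$. Hence $C$ is also a closed subscheme of
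$Y$.

\medskip
\noindent\emph{Step 2: the kernel.}
Gabber's theorem gives a twisted bundle $V$ on $Y$ of rank $r>0$. Replacing
$V$ by a sum of copies, we arrange that $r \geq 2$, that $n$ divides $r$, and
that $r^2 \geq \dim Y$. Then $V \otimes \det V$ is a twisted bundle, and
\[G=V|_C \otimes \chi|_C^{-1}, \qquad
H=\sHom\bigl(V^{\oplus (r+1)},\, V \otimes \det V\bigr)\]
are ordinary vector bundles on $C$ and $Y$ respectively.

Embed $Y$ as an open subscheme of a projective $k$-scheme $\overline{Y}$ with
ample line bundle $\OO(1)$, and extend $H$ to a coherent sheaf $\overline{H}$
on $\overline{Y}$. As $C$ is proper, it is closed in $\overline{Y}$; let
$\mathcal{I}_C$ be its ideal sheaf there. Replacing $V$ by $V(m)$ replaces $G$
by $G(m)$ and $H$ by $H(rm)$, which extends to $\overline{H}(rm)$. Taking
$m \gg 0$, we may assume by Serre's theorems that
\[G \text{ and } \mathcal{I}_C\overline{H} \text{ are globally generated},
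\qquad \HH^1(\overline{Y},\mathcal{I}_C\overline{H})=0.\]

Since $\chi^{\otimes r}$ is trivial, $\det G \cong \det V|_C$. Tensoring the
sequence of Lemma \ref{cramer} with $\chi|_C$ therefore gives
\[0 \to \chi|_C^{\oplus r^2} \to V|_C^{\oplus (r+1)}
\xrightarrow{\ \varphi\ } (V \otimes \det V)|_C \to 0.\]
By the vanishing of $\HH^1$, the section $\varphi$ of $H|_C$ lifts to a
section $w_0$ of $H$. Global generators of $\mathcal{I}_C\overline{H}$ give
sections $w_1,\dots,w_N$ of $H$ which restrict to zero on $C$ and generate $H$
on $Y \setminus C$. Consider
\[\Phi=w_0+\sum_{j=1}^N t_jw_j\colon V^{\oplus (r+1)} \to V \otimes \det V\]
for general $t \in k^N$. The ranks of the source and target differ by
$r^2 \geq \dim Y$, so $\Phi$ is surjective on $Y \setminus C$ by Lemma
\ref{general}. It is surjective at the points of $C$ because
$\Phi|_C=\varphi$. A surjection of vector bundles is locally split, so
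$K=\ker \Phi$ is a twisted bundle of rank $r^2$ on $Y$, and
\[K|_C=\ker \varphi \cong \chi|_C^{\oplus r^2}.\]

\medskip
\noindent\emph{Step 3: gluing.}
Apply Lemma \ref{thick} to the vector bundle $K|_{Y'} \otimes \chi|_{Y'}^{-1}$
on $Y'$. After shrinking $X'$ around the preimage of $Z$, we get
$K|_{Y'} \cong \chi|_{Y'}^{\oplus r^2}$. Since $f$ is an isomorphism over $U$,
we now have twisted bundles $K|_U$ on $U$ and $\chi^{\oplus r^2}$ on $X'$, and
an isomorphism between them over $U'=U \times_X X'$.

These glue along the \'etale cover $U \sqcup X' \to X$, by the usual argument
for \'etale neighborhoods (cf.\ \cite[Theorem A]{Rydh}). The only part of the
descent datum still to be given lies over $X' \times_X X'$. Because $X' \to X$
is an isomorphism over $Z$, this space is covered by two open subspaces, the
diagonal and $U' \times_U U'$. Use the identity on the first and the descent
datum coming from $K|_U$ on the second; they agree on the overlap. The triple
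product is likewise covered by its diagonal and its part over $U$, and the
cocycle condition holds on each. We obtain a twisted bundle of rank $r^2$ on
$X$, so $\alpha \in \Br(X)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{surfaces}}]
As in \cite{Mathur}, three known results supply the morphism $f$. The points
of codimension $\leq 1$ of a separated noetherian algebraic space lie in an
open subscheme \cite[Tag 0ADD]{stacks}. A separated scheme of finite type over
$k$ has a quasi-projective open subscheme containing all such points
\cite[Theorem 1.5]{Gross}. Since $\dim X=2$, we obtain a quasi-projective open
$U \subset X$ whose complement $Z$ is finite. Chow's lemma
\cite[Tag 088R]{stacks} then provides a blow-up $f\colon Y \to X$, with center
supported in $Z$, such that $Y$ is quasi-projective. The exceptional divisor
is nowhere dense in $Y$, so $\dim Y \leq 2$ and $\dim f^{-1}(Z) \leq 1$. Thus
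Theorem \ref{main} applies.
\end{proof}

\end{document}
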